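# Critical action principles for stochastic Hamiltonian systems on Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the solutions of the stochastic Hamilton equations on an arbitrary Poisson manifold as the critical points of an action, for a class of variations whose growth condition is optimal. For Hamiltonian diffusions whose noise has rank at least two, a semimartingale at which the action is differentiable is a solution as soon as it is stationary in finitely many fixed Hamiltonian directions. This yields a converse to the first critical action principle of Lázaro-Camí and Ortega. Examples show that the hypotheses cannot be dropped.

## 1 Introduction

The variational description of stochastic Hamiltonian systems goes back to Bismut [B81], who showed that Hamiltonian diffusions make a random action stationary. Lázaro-Camí and Ortega [LO08] formulated the equations on Poisson manifolds, with continuous semimartingales as noise, and gave two action principles on exact symplectic manifolds. The first (Theorem 4.9 in [LO08]) uses flows of vector fields, and they observe that it has no converse in general. The second (Theorem 4.14) uses arbitrary pathwise variations and characterizes the solutions up to a finite exit time from a compact set.

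Later work has concentrated on cotangent bundles and their reductions [BO09, ST23, S25, S26], and on rough noise in vector spaces [HL26]. The closest to the present paper is that of Saha [S25]. He points out that uniform convergence in probability does not justify differentiating Stratonovich integrals, and assumes instead that variations are differentiable in the semimartingale topology. His converse rests on a fundamental lemma with an infinite family of time-dependent test fields. On Poisson manifolds there are deterministic principles. That of [T14] uses a Lagrangian on paths in the cotangent bundle, and that of [CKLRS21] assumes a cohomological condition which excludes compact leaves of positive dimension.

We improve the second principle of [LO08] in the following directions.

**(i)** The phase space is any Poisson manifold. The initial condition and the finite stopping time are arbitrary, and no compact set is involved (Theorem 3.4). The endpoints can be fixed whenever the stopping time is predictable.

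**(ii)** The variations need only be bounded as semimartingales, and this bound cannot be replaced by any rate of growth. In particular, Theorem 4.14 of [LO08] is false for its full class of variations (Section 4.1). We also determine exactly where the action is differentiable.

**(iii)** For Brownian noise of rank at least two, the infinitely many variations of the converse can be replaced by differentiability together with *finitely many* variations, generated by Hamiltonian vector fields that depend neither on time nor on chance (Theorem 3.5). On $\mathbb R^{2d}$ the linear and quadratic Hamiltonians suffice. There is no deterministic analogue.

**(iv)** For such noise, the first principle of [LO08] has a converse at the points where the action is differentiable (Theorem 3.6). Statements (iii) and (iv) fail for rank one, and they fail without differentiability.

Point (i) adapts a known geometric device, the local symplectic groupoid in the form given in [CM11]. Point (iii) is the most substantial, and to our knowledge it has no precedent. It ultimately rests on Lévy's theorem that planar Brownian motion does not hit points.

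Section 2 defines the action, Section 3 contains the principles, and Section 4 the examples. The technical proofs are collected in Section 5.

**Conventions.** Manifolds are smooth and second countable. The filtration satisfies the usual conditions, and $\tau$ is a stopping time with $0<\tau<\infty$ a.s. All semimartingales are continuous and stopped at $\tau$. Longer intervals are treated by exhaustion. We write $\delta$ and $d$ for Stratonovich and Itô differentials, $\mathbf d$ for the exterior derivative, and *ucp* for uniform convergence on $[0,\tau]$ in probability. Repeated indices are summed. For standard stochastic calculus see [E89, RY99].

## 2 The stochastic Hamilton equations and their action

### 2.1 The residual of a semimartingale

Let $M$ be a Poisson manifold, and define $\Pi^\sharp:T^*M\to TM$ by $\Pi^\sharp\mathbf df=\{\cdot,f\}$. Fix finitely many real semimartingales $X^j$ and functions $h_j\in C^\infty(M)$, and put $V_j=\Pi^\sharp\mathbf dh_j$. The ***residual*** of an $M$-valued semimartingale $\Gamma$ assigns to each one-form $\alpha$ the process
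$$R(\alpha)=\int\langle\alpha,\delta\Gamma\rangle-\int\langle\alpha,V_j\rangle(\Gamma)\,\delta X^j .$$
We call $\Gamma$ a ***solution*** when $R=0$. These are the stochastic Hamilton equations of [LO08] on $[0,\tau]$.

Fix an immersion $F=(F^1,\dots,F^n):M\to\mathbb R^n$, and set $Z^a=R(\mathbf dF^a)$. Every one-form can be written as $\alpha=\alpha_a\mathbf dF^a$, with smooth coefficients that vanish wherever $\alpha$ does. Then
$$R(\alpha)=\int\alpha_a(\Gamma)\,\delta Z^a. \tag{2.1}$$
Hence $\Gamma$ is a solution if and only if $Z=0$, and all the $R(\alpha)$ have finite variation if and only if $Z$ does.

In the latter case we put $R(y_a\mathbf dF^a)=\int y_a\,dZ^a$ for any continuous adapted process $y$. This depends only on the covector $y_a\mathbf dF^a(\Gamma)$. Indeed, the orthogonal projector $P$ onto the kernel of $y\mapsto y_a\mathbf dF^a$ is smooth, and $\int P(\Gamma)\,dZ=0$ by (2.1).

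### 2.2 Doubles and the action

Without a primitive of the symplectic form, one cannot use the usual action of a single path. One can still define the difference between the actions of two nearby paths.

**Definition 2.1.** A ***double*** of $M$ consists of a manifold $G$ containing $M$ as a closed submanifold, two smooth retractions $\pi_0,\pi_1:G\to M$, and a one-form $\Theta$ on $G$ whose pullback to $M$ is zero. We require the bundle map
$$\eta:TG|_M\to T^*M,\qquad \eta(\nu)=-(\mathbf i_\nu\mathbf d\Theta)|_{TM},$$
to be onto and to satisfy $\Pi^\sharp\eta(\nu)=T\pi_1\nu-T\pi_0\nu$. The ***action*** of a $G$-valued semimartingale $\xi$ is
$$\mathcal S(\xi)=\int\langle\Theta,\delta\xi\rangle-\int(h_j\circ\pi_1-h_j\circ\pi_0)(\xi)\,\delta X^j .$$

Note that $\mathcal S(\Gamma)=0$ when $\Gamma$ takes values in $M$.

**Exact symplectic manifolds.** If $\omega=-\mathbf d\theta$, take $G=M\times M$, with $M$ the diagonal and $\Theta=\pi_1^*\theta-\pi_0^*\theta$. Then $\eta(v_0,v_1)=\mathbf i_{v_1-v_0}\omega$, and
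$$\mathcal S(\Gamma,\Sigma)=S(\Sigma)-S(\Gamma),\qquad S(\Gamma)=\int\langle\theta,\delta\Gamma\rangle-\int h_j(\Gamma)\,\delta X^j .$$
Here $S$ is the action of [LO08], so everything below applies to it.

**Symplectic manifolds.** The closed form $\pi_0^*\omega-\pi_1^*\omega$ pulls back to zero on the diagonal. On a tubular neighborhood $G$ it therefore has a primitive $\Theta$ that vanishes along the diagonal. The first term of $\mathcal S$ is then the familiar symplectic area between two paths.

**Proposition 2.2.** *Every Poisson manifold has a double.*

**Proof.** We use the spray construction of [CM11]. Choose a linear connection on $\pi_0:T^*M\to M$, and let $\varphi_\lambda$ be the flow of the vector field whose value at $\xi$ is the horizontal lift of $\Pi^\sharp\xi$. It fixes the zero section $M$, so it is defined for $0\le\lambda\le1$ on a neighborhood $G$ of $M$. With $\theta_{\rm can}$ the Liouville form, put
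$$\pi_1=\pi_0\circ\varphi_1,\qquad\Theta=-\int_0^1\varphi_\lambda^*\theta_{\rm can}\,d\lambda .$$
This form vanishes at the points of $M$. On $T_mG=T_mM\oplus T_m^*M$ we have $T\varphi_\lambda(v,\beta)=(v+\lambda\Pi^\sharp\beta,\beta)$. Hence $\mathbf d\Theta((v,\beta),(v',0))=-\beta(v')$, that is, $\eta(v,\beta)=\beta$. Also $(T\pi_1-T\pi_0)(v,\beta)=\Pi^\sharp\beta$. ∎

By [CM11], this $\mathbf d\Theta$ is symplectic near $M$, although we shall not need that fact. From now on we fix any double.

## 3 Critical action principles

### 3.1 Variations along a semimartingale

A family $W^s$ of real semimartingales is ***tight*** if the sum of $[W^s]_\tau$ and the total variation of the finite variation part of $W^s$ is bounded in probability as $s\to0$. This is the condition familiar from limit theorems for stochastic integrals [KP91].

**Definition 3.1.** A ***variation*** of $\Gamma$ is a family $\xi^s$, $0<|s|<s_0$, of $G$-valued semimartingales for which there is a continuous adapted process $Y$ in $TG$ over $\Gamma$, the ***generator***, such that
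$$\big(f(\xi^s)-f(\Gamma)\big)/s\to\mathbf df(Y)\quad\text{ucp, for all } f\in C^\infty(G).$$
It is ***tight*** if every family $f(\xi^s)$ is tight. It has ***fixed endpoints*** if $\xi^s_0=\Gamma_0$ and $\xi^s_\tau=\Gamma_\tau$.

**Definition 3.2.** The action is ***differentiable*** at $\Gamma$ if $\mathcal S(\xi^s)/s$ converges ucp for every tight variation. We call $\Gamma$ ***stationary*** along a variation if
$$\mathcal S(\xi^s)_\tau/s\to\Theta(Y_\tau)-\Theta(Y_0)\quad\text{in probability}.$$

The right side is the usual boundary term. It vanishes for fixed endpoints, and it vanishes identically for the double of Proposition 2.2. Tightness imposes no condition on the difference quotients, so it is weaker than the differentiability assumed in [S25].

To construct variations, choose a complete Riemannian metric on $G$ and sections $\nu_a$ of $TG|_M$ with $\eta(\nu_a)=\mathbf dF^a$. Let $y^s$ be $\mathbb R^n$-valued semimartingales such that $y^s\to y$ ucp and $sy^s$ is tight. By the formulas of Taylor and Itô,
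$$\xi^s=\exp_\Gamma\big(s\,y^s_a\,\nu_a(\Gamma)\big) \tag{3.1}$$
is a tight variation with generator $y_a\nu_a(\Gamma)$. When $y^s_a=\alpha_a(\Gamma)$, we call it the variation ***in the direction*** $\alpha=\alpha_a\mathbf dF^a$.

For $G=M\times M$ we take a product metric and $\nu_a=(0,\Pi^\sharp\mathbf dF^a)$. Then (3.1) moves only the second factor, and the variation in the direction $\alpha$ has the same generator as the flow of $\Pi^\sharp\alpha$.

The next result is proved in Section 5.1.

**Proposition 3.3.** **(a)** *For any $\Gamma$ and any variation (3.1),*
$$\mathcal S(\xi^s)/s+\int y^s_a\,\delta Z^a\to\Theta(Y)-\Theta(Y_0)\quad\text{ucp}.$$
**(b)** *If $Z$ has finite variation, then for every tight variation*
$$\mathcal S(\xi^s)/s\to\Theta(Y)-\Theta(Y_0)-R(\eta(Y))\quad\text{ucp}.$$

In particular, $\Gamma$ is stationary in the direction $\alpha$ if and only if $R(\alpha)_\tau=0$ a.s.

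**Theorem 3.4 (Critical Action Principle).** *Let $\Gamma$ be a semimartingale in a Poisson manifold.*

**(i)** *The action is differentiable at $\Gamma$ if and only if $Z$ has finite variation.*

**(ii)** *$\Gamma$ is a solution if and only if it is stationary along every tight variation.*

**(iii)** *If $\tau$ is predictable, $\Gamma$ is a solution if and only if it is stationary along every tight variation with fixed endpoints.*

*In (ii) and (iii), a single variation constructed from $\Gamma$ suffices for the converse.*

**Proof.** Proposition 3.3(b) gives the "if" part of (i) and the "only if" parts of (ii) and (iii).

Suppose that the action is differentiable. Extend $Z$ by zero to negative times, and use (3.1) with
$$y^s_t=\operatorname{sign}(s)\Big(Z_t-\frac1{|s|}\int_{t-|s|}^tZ_{t'}\,dt'\Big).$$
Then $y^s\to0$ uniformly. The family $sy^s$ is tight, since the integral has total variation at most $2\tau\sup|Z|$. Moreover,
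$$\int y^s_a\,\delta Z^a=\int y^s_a\,dZ^a+\tfrac12\operatorname{sign}(s)\sum_a[Z^a],$$
and the Itô integral tends to zero. By Proposition 3.3(a), the one-sided limits of $\mathcal S(\xi^s)/s$ are $\mp\frac12\sum_a[Z^a]$. They must agree, so $Z$ has finite variation. This proves (i).

For the remaining converses we test the residual against itself, as in du Bois-Reymond's lemma. Let $g\ge0$ be continuous, adapted and strictly decreasing on $[0,\tau]$. Put
$$W=\sqrt{1+|Z|^2}-1,\qquad y^s=y=\frac{gZ}{\sqrt{1+|Z|^2}}.$$
Stationarity along (3.1) means that
$$0=\int_0^\tau y_a\,\delta Z^a=\int_0^\tau g\,dW=g_\tau W_\tau+\int_0^\tau W\,(-dg).$$
Both terms are nonnegative, so $W=0$ and $Z=0$. Taking $g_t=e^{-t}$ proves (ii).

Since $y_0=0$, part (iii) follows if we can arrange $g_\tau=0$. Such clocks are classical [E80], and we recall a construction. Take stopping times $\tau_i<\tau$ increasing to $\tau$, and numbers $\varepsilon_i>0$ with $\mathbb P(\tau-\tau_i<\varepsilon_i)\le2^{-i}$. The sum
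$$k_t=\sum_i\min\{1,(t-\tau_i)^+/\varepsilon_i\}$$
is locally finite on $[0,\tau)$. By the Borel–Cantelli lemma it tends to infinity as $t\uparrow\tau$. Take $g_t=e^{-t-k_t}$. ∎

### 3.2 Variations generated by fixed vector fields

We now consider Hamiltonian diffusions. Thus $X^0_t=t$ and $X^j=B^j$ for $1\le j\le r$, where $B$ is a Brownian motion of the filtration. The ***rank of the noise*** at $m$ is the dimension of the span of $V_1(m),\dots,V_r(m)$. Let
$$\mathfrak F=\{F^a\}_{a}\cup\{F^aF^b\}_{a\le b}.$$
This family depends only on the manifold. By Whitney's immersion theorem, it can be chosen with at most $d(2d+3)$ elements, where $d=\dim M$. On a vector space one can take the coordinates and their pairwise products.

**Theorem 3.5 (Finite Critical Action Principle).** *Suppose that, a.s., the noise has rank at least two at $\Gamma_t$ for all $t\in(0,\tau]$. Then $\Gamma$ is a solution if and only if the action is differentiable at $\Gamma$ and $\Gamma$ is stationary in the directions $\mathbf df$, $f\in\mathfrak F$.*

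Equivalently, no nonzero forcing of finite variation is compatible with the finitely many identities
$$f(\Gamma_\tau)-f(\Gamma_0)=\int_0^\tau\{f,h_j\}(\Gamma)\,\delta X^j,\qquad f\in\mathfrak F,$$
even though these involve a single terminal time.

**Proof.** Necessity follows from Theorem 3.4. For sufficiency, we know that $Z$ has finite variation and that $R(\mathbf df)_\tau=0$ for $f\in\mathfrak F$.

*Step 1: eliminating the forcing.* For $f,g$ in the linear span of the $F^a$, put $Z^f=R(\mathbf df)$ and $N^f=\int V_jf(\Gamma)\,\delta X^j$. Then $f(\Gamma)=f(\Gamma_0)+N^f+Z^f$. Define
$$U^{fg}=f(\Gamma)Z^g+g(\Gamma)Z^f-Z^fZ^g-R(\mathbf d(fg)).$$
Since $\delta R(\mathbf d(fg))=f(\Gamma)\,\delta Z^g+g(\Gamma)\,\delta Z^f$, the product rule gives, for any semimartingale $\Gamma$,
$$\delta U^{fg}=Z^f\,\delta N^g+Z^g\,\delta N^f. \tag{3.2}$$
In our case $Z$ has finite variation, so these are Itô differentials. For the same reason, the martingale part of $\phi(\Gamma)$ is $\sum_{j\ge1}\int V_j\phi(\Gamma)\,dB^j$ for every smooth $\phi$. Therefore
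$$dN^f=\sum_{j\ge1}V_jf(\Gamma)\,dB^j+\Big(V_0f+\tfrac12\sum_{j\ge1}V_jV_jf\Big)(\Gamma)\,dt. \tag{3.3}$$
Let $I\subset[0,\tau]$ be the set of times at which $Z$ and all the $U^{fg}$ vanish. It is closed and contains $\tau$. It suffices to show that, a.s., $I$ contains a left neighborhood of each of its positive points, since then $I=[0,\tau]$.

*Step 2: $U$ cannot return to zero.* Fix $f^1,f^2$ in the span of the $F^a$. Fix also a relatively compact open set $O$ on whose closure the $2\times r$ matrix $\sigma=(V_jf^k)$ has rank two. Write
$$U=(U^{f^kf^l}),\qquad \hat Z=(Z^{f^1},Z^{f^2}),\qquad x\odot x'=xx'^T+x'x^T.$$
Let $J$ be a smooth matrix function on $M$ equal to $(\sigma\sigma^T)^{-1/2}$ on $\overline O$. Put
$$\Xi=J(\Gamma)\,U\,J(\Gamma),\qquad z=J(\Gamma)\hat Z,\qquad\beta=\int (J\sigma)(\Gamma)\,dB .$$

Given $a\ge0$, consider the interval from $a\wedge\tau$ to the first subsequent time outside $O$, cut off at $\tau$. On it, $d[\beta^k,\beta^l]=\delta^{kl}dt$. Moreover $J$, $J^{-1}$, the $V_jJ$ and the coefficients in (3.3) are bounded. The product rule and (3.2) give
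$$d\Xi=z\odot d\beta+dL+dE,$$
where $L$ is a local martingale, $E$ has finite variation, and
$$d[L]\le C|\Xi|^2dt,\qquad|dE|\le C|z|\,dt+|\Xi|\,d\Lambda. \tag{3.4}$$
Here $[L]$ is the sum of the brackets of the components. The process $\Lambda$ is a constant times the sum of $t$ and the total variation of the finite variation part of $J(\Gamma)$. Indeed, the drift in (3.3) and the bracket of $J(\Gamma)$ with $U$ are $O(|z|)\,dt$, and all the other error terms are linear in $U$.

Identify $\mathbb R^2$ with $\mathbb C$, and identify $\Xi$ with the pair
$$u=\tfrac12(\Xi_{11}-\Xi_{22})+i\,\Xi_{12},\qquad w=\tfrac12(\Xi_{11}+\Xi_{22}).$$
Then $z\odot d\beta$ becomes $(z\,d\beta,\operatorname{Re}(\bar z\,d\beta))$. Lemma 5.2 below shows that, almost surely,
$$a\le t\le\tau,\quad\Gamma([a,t])\subset O,\quad U_t=0\quad\Longrightarrow\quad U_a=0. \tag{3.5}$$
Outside one null set, (3.5) holds for all rational $a$, all pairs $f^1,f^2$ with rational coefficients, and all admissible $O$ in a countable base.

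*Step 3: backward continuation.* Let $t\in I$ with $t>0$. Since $F$ is an immersion, the linear map
$$c\in\mathbb R^n\mapsto\big(V_j(c_aF^a)(\Gamma_t)\big)_{j\ge1}$$
has rank at least two. Choose a rational basis of $\mathbb R^n$ outside its kernel. Each function $f^1=c_aF^a$ given by this basis can be completed to a rational pair with $\sigma(\Gamma_t)$ of rank two.

By (3.5) and continuity, the matrix $U$ of this pair vanishes on a left neighborhood of $t$. Its bracket is therefore constant there. With $\sigma_j$ the columns of $\sigma$, that bracket has density
$$\sum_j|\hat Z\odot\sigma_j|^2\ge2|\hat Z|^2\sum_j|\sigma_j|^2.$$
So $Z^{f^1}=0$ on that neighborhood. Letting $f^1$ run through the basis, we get $Z=0$ on some interval $[t-\varepsilon,t]$. By (3.2), every $U^{fg}$ is constant on this interval, and hence zero. Thus $[t-\varepsilon,t]\subset I$. ∎

The first principle of [LO08] uses flows that fix the initial point and the boundary of a domain. We can now give it a converse.

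**Theorem 3.6.** *Let $D\subset M$ be open, let $\Gamma_0=m_0\in D$, and suppose that $\tau=\inf\{t:\Gamma_t\notin D\}$. Assume that the noise has rank at least two on $\overline D$. Then $\Gamma$ is a solution if and only if the action is differentiable at $\Gamma$ and $\Gamma$ is stationary in every direction $\alpha$ with compact support in $D\setminus\{m_0\}$.*

**Proof.** Only sufficiency needs proof. The hypotheses say that all the $R(\alpha)$ have finite variation and that $R(\alpha)_\tau=0$ for the stated forms. So we may take $F$ to be an embedding with $F(m_0)=0$.

Let $\phi$ be $1$ or one of the $F^b$. Use $\alpha=\chi_i\phi\,\mathbf dF^a$, where the $\chi_i$ are cutoff functions increasing to the indicator of $D\setminus\{m_0\}$. Since $\Gamma_t\in D$ for $t<\tau$, dominated convergence gives
$$\int_0^\tau\mathbf 1_{\{\Gamma\ne m_0\}}\phi(\Gamma)\,dZ^a=0 .$$
The indicator can be removed. For $\phi=F^b$ this is because $F^b(m_0)=0$, and for $\phi=1$ it follows from Lemma 5.3. By (2.1), $R(\mathbf df)_\tau=0$ for all $f\in\mathfrak F$, and Theorem 3.5 applies. ∎

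## 4 Examples

Throughout this section $M=\mathbb R^2$, $\theta=p\,\mathbf dq$, $G=M\times M$ and $F=(q,p)$.

### 4.1 Tightness cannot be relaxed

Take $h=p$, $X_t=t$ and the solution $\Gamma_t=(t,0)$. It leaves $K=[-1,1]^2$ at $\tau=1$. Choose integers $k=k(s)$ with $k|s|\to\infty$, put $\varepsilon=\sqrt{|s|/k}$, and let
$$\Sigma^s_t=\Gamma_t+\varepsilon\big(1-\cos2\pi kt,\ \operatorname{sign}(s)\sin2\pi kt\big),\qquad0\le t\le1 .$$
This variation is bounded and has fixed endpoints. Its generator is zero, because $\varepsilon=o(s)$. However,
$$S(\Sigma^s)_1-S(\Gamma)_1=\operatorname{sign}(s)\,\pi k\varepsilon^2=\pi s .$$
So the solution is not stationary. This contradicts both parts of [LO08, Theorem 4.14] as stated. The length of $\Sigma^s-\Gamma$ is $2\pi\sqrt{k|s|}$, which can tend to infinity as slowly as we please.

### 4.2 Fixed endpoints at an unpredictable time

Keep $h$, $X$ and $K$. Let $\tau$ be exponentially distributed, with the filtration that it generates. Let $\Gamma$ rest at $(1,0)$ until $\tau$ and then move to the right, so that $\tau$ is its exit time from $K$.

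Before $\tau$, a continuous adapted process coincides with a deterministic continuous function. If the process vanishes at $\tau$, this function is zero. Thus every variation with fixed endpoints has generator zero. By Proposition 3.3(b), $\Gamma$ is stationary along all the tight ones, although $Z_t=(-t,0)$. Predictability therefore cannot be omitted from Theorem 3.4(iii).

### 4.3 Noise of rank less than two

Take $r=1$, $h_0=0$ and $h_1=p$. Let $\Gamma=(B+A,0)$, where $A$ is defined as follows. First, $A_t=-\min_{[0,t]}B$ until the time $T_1$ at which this equals $1$. Next, $A_t=1-\max_{[T_1,t]}(B-B_{T_1})$ until the time $T_2$ at which this equals $0$. Afterwards $A=0$.

The residual $Z=(A,0)$ has finite variation, and it changes only while $\Gamma$ is at the origin. Hence $R(\alpha)=\langle\alpha(0),\partial_q\rangle A$. For $\tau=T_2$, the process $\Gamma$ is stationary in *every* direction $\alpha$, and it is not a solution. With $m_0=0$ and $D$ a disc, it also shows that Theorem 3.6 fails in rank one.

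Without noise, take $h_0=p$ and $\tau=1$. Let $\Gamma$ run along the segment from $(0,0)$ to $(1,0)$ forward, backward and forward again, at speed three. Again $R(\alpha)_1=0$ for every $\alpha$.

### 4.4 Differentiability cannot be omitted

Take $r=2$, $h_0=0$, $h_1=p$ and $h_2=-q$. The solutions are the translates of the planar Brownian motion $B$. A process that rests at $m_0$ until time $1$ and then follows the noise is stationary in all the directions of Theorem 3.6, and it is not a solution. This is the idea of [LO08, Remark 4.10].

For Theorem 3.5, let $(y,z)\in\mathbb R^2\times\mathbb R$ start at zero and solve, on $[0,1)$, the linear system
$$dy=z\,dB-\frac{2y}{1-t}\,dt,\qquad dz=-\frac{4\,y\cdot dB}{1-t}-\frac{9z}{1-t}\,dt+\mathbf 1_{\{t\le1/2\}}\,dt .$$
Then $y=\int z\,\delta B$, and $z$ is not identically zero. For $t>1/2$, Itô's formula gives
$$\frac d{dt}\,\mathbb E\Big[\frac{8|y|^2}{(1-t)^2}+\frac{z^2}{1-t}\Big]=-\frac{\mathbb E z^2}{(1-t)^2}\le0 .$$
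Hence $\mathbb E|y|^2=O((1-t)^2)$ and $\mathbb Ez^2=O(1-t)$. It follows that the bracket of $z$ and the total variation of its drift are integrable on $[0,1]$. So $z$ and $y$ extend to semimartingales on $[0,1]$ with $z_1=0$ and $y_1=0$.

For $\Gamma=B+(z,0)$ we have $Z=(z,0)$. By (3.2), $U^{qq}=2y^1$, $U^{qp}=y^2$ and $U^{pp}=0$. Thus, for $\tau=1$, the process $\Gamma$ is stationary in all five directions given by $\mathfrak F$, and it is not a solution.

**Remark 4.1.** In the rank one example of Section 4.3, the drift is tangent to the noise. We do not know whether Theorem 3.6 extends to noise of rank one with an everywhere transversal drift.

## 5 Proofs and auxiliary results

### 5.1 Proof of Proposition 3.3

**Lemma 5.1.** *Let $W=W^s$ be a tight family of real semimartingales, and let $v=v^s$ be a tight family of vector semimartingales such that $v/s$ converges ucp. Let $H^s$ be continuous adapted processes converging ucp to $H$. Let $x$ be a fixed vector semimartingale and $c$ a smooth function. Then, ucp as $s\to0$:*

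**(a)** *$\int H^s\,dW\to0$ if $H=0$;*

**(b)** *the total variation of $[v^i,W]$ tends to zero;*

**(c)** *$\int H^s\,dv^i\to0$;*

**(d)** *$s^{-1}\int v^iv^l\,c(x,v)\,\delta W\to0$.*

**Proof.** (a) The bracket of the integral is at most $\sup|H^s|^2\,[W]_\tau$. The total variation of its finite variation part is at most $\sup|H^s|$ times that of $W$. Both bounds tend to zero in probability, which implies the claim.

(b) By (a), $[v^i]=(v^i)^2-(v^i_0)^2-2\int v^i\,dv^i\to0$. Now apply the Kunita–Watanabe inequality.

(c) Extend $H$ by $H_0$ to negative times, and let $H^{(\varepsilon)}_t$ be its average over $[t-\varepsilon,t]$. For fixed $\varepsilon$, integration by parts gives $\int H^{(\varepsilon)}dv^i\to0$. By the bounds in (a), $\int(H^s-H^{(\varepsilon)})\,dv^i$ tends to zero when first $s\to0$ and then $\varepsilon\to0$.

(d) The Itô integral tends to zero by (a). The Stratonovich correction is a sum of two kinds of terms. Some are integrals against the brackets $[v^k,W]$, with integrands uniformly bounded in probability, and these tend to zero by (b). The others are integrals against the brackets $[x^k,W]$, whose total variations are bounded in probability, with integrands tending to zero ucp. ∎

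**Proof of the proposition.** Embed $G$ as a closed submanifold of a Euclidean space with basis $(e_i)$, and let $\varpi$ be a tubular retraction onto $G$. Put $k_j=h_j\circ\pi_1-h_j\circ\pi_0$. Extend $\Theta$ and $k_j$ to the whole space so that near $G$ they are the pullbacks under $\varpi$. Write $\Omega_{il}=\mathbf d\Theta(e_i,e_l)$, $x=\Gamma$ and $v=\xi^s-\Gamma$.

The homotopy formula for $\lambda\mapsto x+\lambda v$ is an identity between one-forms in the variables $(x,v)$. It can therefore be integrated in the Stratonovich sense:
$$\begin{aligned}\int\langle\Theta,\delta(x+v)\rangle-\int\langle\Theta,\delta x\rangle={}&\Big[\int_0^1\Theta_{x+\lambda v}(v)\,d\lambda\Big]_0^{\,\cdot}+\int\Big(\int_0^1\Omega_{il}(x+\lambda v)\,d\lambda\Big)v^i\,\delta x^l\\&+\int\Big(\int_0^1\lambda\,\Omega_{il}(x+\lambda v)\,d\lambda\Big)v^i\,\delta v^l .\end{aligned}$$
Expand these coefficients and $k_j(x+v)$ by Taylor's formula. By Lemma 5.1(d), the integrals whose integrands contain two factors of $v$ are $o(s)$.

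The term $\frac1{2s}\int\Omega_{il}(x)v^i\,\delta v^l$ also tends to zero. Its Itô part does so by Lemma 5.1(c). Its correction is
$$\frac1{4s}\int\Omega_{il}(x)\,d[v^i,v^l]+\frac14\int\frac{v^i}s\,\partial_k\Omega_{il}(x)\,d[x^k,v^l].$$
The first integral is zero by antisymmetry, and the second tends to zero by Lemma 5.1(b).

Define one-forms on $M$ by $\gamma_i(m)=\eta(T_m\varpi\,e_i)$. By Definition 2.1, the pullback of $\mathbf i_{e_i}\mathbf d\Theta$ to $M$ is $-\gamma_i$. Also, on $M$,
$$\partial_ik_j=\mathbf dh_j(\Pi^\sharp\gamma_i)=-\langle\gamma_i,V_j\rangle.$$
Collecting the remaining terms, we obtain
$$\mathcal S(\xi^s)/s=\Theta(Y)-\Theta(Y_0)-\int\frac{v^i}s\,\delta R(\gamma_i)+o(1)\quad\text{ucp}. \tag{5.1}$$

If $Z$ has finite variation, the integral is a Stieltjes integral and converges to $\int Y^i\,dR(\gamma_i)=R(\eta(Y))$. This proves (b).

For the variation (3.1), put $\hat v=sy^s$. Then $v=\hat v_a\nu_a(x)+\hat v_a\hat v_b\,c_{ab}(x,\hat v)$ with $c_{ab}$ smooth. The quadratic term contributes $o(1)$ to (5.1), by Lemma 5.1(d). Since $\nu_a^i\gamma_i=\mathbf dF^a$, the linear term contributes $-\int y^s_a\,\delta Z^a$. This proves (a). ∎

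### 5.2 A process that does not hit the origin

**Lemma 5.2.** *Let $a\le\zeta$ be finite stopping times, and let $\Xi=(u,w)$ be a semimartingale in $\mathbb C\times\mathbb R$. Suppose that on $[a,\zeta]$*
$$d\Xi=\big(z\,d\beta,\ \operatorname{Re}(\bar z\,d\beta)\big)+dL+dE .$$
*Here $z$ is a continuous adapted complex process, and $\beta=\beta^1+i\beta^2$ is a local martingale with $d[\beta^k,\beta^l]=\delta^{kl}dt$. The local martingale $L$ and the finite variation process $E$ satisfy (3.4), with $\Lambda$ continuous, adapted and increasing. Then, a.s. on $\{\Xi_a\ne0\}$, the process $\Xi$ has no zero in $[a,\zeta]$.*

**Proof.** By stopping, we may assume that $|\Xi|\le K$ for a constant $K$. Let $T$ be the first zero of $\Xi$ after $a$, or $\zeta$ if there is none. We work on $[a,T)$, and $C$ denotes constants that may change from line to line. Put
$$Q=\max\{|u|^2+w^2,\ 17|u|^2\},\qquad\ell=\log Q,\qquad\rho=|z|/|\Xi| .$$
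Then $|\Xi|^2\le Q\le17|\Xi|^2$. By Tanaka's formula, $dQ$ is the differential of $|u|^2+w^2$ on $\{|w|>4|u|\}$ and that of $17|u|^2$ elsewhere, plus the differential of an increasing process. We first compute the contribution of the terms in $d\beta$.

On $\{|w|\le4|u|\}$, the function $\log|u|^2$ is harmonic. The drift of $\ell$ is therefore zero, and its bracket has density $4|z|^2/|u|^2\ge4\rho^2$.

On $\{|w|>4|u|\}$, the martingale part of $Q$ is $2\operatorname{Re}((\bar uz+w\bar z)\,d\beta)$, and its drift is $3|z|^2$. The drift of $\ell$ is thus
$$\frac{3|z|^2}Q-\frac{2|\bar uz+w\bar z|^2}{Q^2}\ \ge\ \frac{|z|^2\,(|u|^2+w^2-4|u||w|)}{Q^2}\ \ge\ 0 .$$
Its bracket has density at least $4|z|^2(|w|-|u|)^2/Q^2\ge2\rho^2$.

Now include $L$ and $E$. The first and second derivatives of the two logarithms are $O(|\Xi|^{-1})$ and $O(|\Xi|^{-2})$ in their respective regions. By (3.4), the finite variation part of $d\ell$ changes by at most $C(1+\rho)\,dt+C\,d\Lambda$. The additional martingale part has bracket at most $C\,dt$. Hence $d\ell=d\mathcal M+d\mathcal A$, with $\mathcal M$ a local martingale and
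$$d\mathcal A\ge-C(1+\rho)\,dt-C\,d\Lambda,\qquad d[\mathcal M]\ge(\rho^2-C)\,dt .$$

Choose a constant $\kappa$ with $\kappa-\ell\ge1$. Put $\Psi=\log(\kappa-\ell)\ge0$ and $\tilde\rho=\rho/(\kappa-\ell)$. Itô's formula gives
$$d\Psi\le-\frac{d\mathcal M}{\kappa-\ell}+\big(C\tilde\rho-\tfrac12\tilde\rho^2+C\big)dt+C\,d\Lambda .$$
The coefficient of $dt$ is bounded above by a constant. Since $\Psi\ge0$, the local martingale $-\int d\mathcal M/(\kappa-\ell)$ is pathwise bounded below on $[a,T)$. Being a time-changed Brownian motion, it then has a finite limit at $T$. So $\Psi$ is bounded on $[a,T)$, which is impossible if $\Xi_T=0$. ∎

### 5.3 The residual does not charge a point

**Lemma 5.3.** *In the setting of Theorem 3.6, suppose that $Z$ has finite variation and that $F$ is an embedding with $F(m_0)=0$. Then $\int_0^\tau\mathbf 1_{\{\Gamma=m_0\}}\,dZ=0$ a.s.*

**Proof.** By (3.3), the process $x=F(\Gamma)$ satisfies $dx=\sigma\,dB+b\,dt+dZ$, where $\sigma$ and $b$ are continuous and $\sigma$ has rank at least two. On $[0,\tau]$, the second largest eigenvalue of $\sigma\sigma^T$ is therefore at least some random $c>0$.

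The function $\phi_\varepsilon(x)=\sqrt{|x|^2+\varepsilon^2}$ has Hessian $(\mathrm{Id}-xx^T/\phi_\varepsilon^2)/\phi_\varepsilon$. Itô's formula gives
$$\frac c2\int_0^\tau\frac{dt}{\phi_\varepsilon(x)}\le\phi_\varepsilon(x_\tau)-\phi_\varepsilon(x_0)-\int_0^\tau\nabla\phi_\varepsilon(x)\cdot dx .$$
Since $|\nabla\phi_\varepsilon|\le1$, the right side is bounded in probability as $\varepsilon\to0$. By monotone convergence, $\int_0^\tau dt/|x|<\infty$ a.s. In particular, $\{t:x_t=0\}$ has Lebesgue measure zero.

Let $\psi$ be smooth and supported in the unit ball, with $\nabla\psi(0)=e_a$. Apply Itô's formula to $\varepsilon\psi(x/\varepsilon)$, which tends to zero uniformly. The second order term is bounded by a random constant times
$$\int_0^\tau\mathbf 1_{\{|x|\le\varepsilon\}}\,\frac{dt}{|x|},$$
which tends to zero. The gradient $\nabla\psi(x/\varepsilon)$ tends boundedly to $e_a\mathbf 1_{\{x=0\}}$. Hence the integrals against $dB$ and $dt$ tend to zero in probability. The remaining integral tends to $\int_0^\tau\mathbf 1_{\{x=0\}}\,dZ^a$, which must therefore vanish. ∎
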